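\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\B}{\mathbf{B}_2}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\epi}{\mathsf{epi}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ulam floating functions and affine surface area]{Ulam floating functions and affine surface area: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write the Ulam floating function of a convex function as an infimum over probability densities. This gives a short proof of the formula of Liu, Werner, Ye and Zhang for the affine surface area of a log-concave function. Their theorem contains two limits. We prove the first in full generality. The second concerns an integral which, as we show, can be identically infinite. We prove it in every other case.

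\vskip 2mm \noindent
{\em 2020 Mathematics Subject Classification:} 52A20, 52A38, 52A41.
\end{abstract}

\maketitle

\section{Introduction}

Affine surface area goes back to Blaschke \cite{Bl}. For an arbitrary convex body, Sch\"utt and Werner \cite{SW} recovered it from the volume lost in passing to the convex floating body. Huang, Slomka and Werner \cite{HSW} did the same with the Ulam floating body, the metronoid of Huang and Slomka \cite{HS}.

Li, Sch\"utt and Werner \cite{LSW} carried floating bodies over to epigraphs. They were led to the affine surface area
\[
as(f)=\int_{\R^n}\big(\det\nabla^2\psi(x)\big)^{\frac1{n+2}}e^{-\psi(x)}\,dx
\]
of a log-concave function $f=e^{-\psi}$. Weighted versions appear in \cite{STTW}. Liu, Werner, Ye and Zhang \cite{LWYZ} introduced the Ulam floating function $\M_\delta(\psi)$ and expressed $as(f)$ through it in two ways. Their proof compares the epigraph locally with balls and ellipsoids, using lemmas from \cite{HSW,SW}. It passes to the limit under the integral by means of the rolling function estimates of \cite{LSW}.

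Here we give a direct proof of their result, in the following form. Put $\omega_n=\vol_n(\B^n)$ and
\[
c_{n+1}=\frac{n+2}{2(n+4)}\Big(\frac{n+2}{\omega_n}\Big)^{\frac2{n+2}},\qquad
J_\psi(\delta)=\int_{\R^n}\big|\M_\delta(\psi)-\psi\big|\,e^{-\psi}\,dx.
\]

\begin{thm}\label{main}
Let $\psi:\R^n\to\R$ be convex, and let $f=e^{-\psi}$ satisfy $0<\int_{\R^n}f\,dx<\infty$. Then $as(f)<\infty$, and the following hold.
\begin{itemize}
\item[(i)] $\displaystyle\lim_{\delta\to0^+}\delta^{-\frac2{n+2}}\int_{\R^n}\big(e^{-\psi}-e^{-\M_\delta(\psi)}\big)\,dx=c_{n+1}\,as(f)$.
\vskip 2mm
\item[(ii)] Unless $J_\psi(\delta)=\infty$ for every $\delta>0$, also
\[
\lim_{\delta\to0^+}\delta^{-\frac2{n+2}}J_\psi(\delta)=c_{n+1}\,as(f).
\]
\end{itemize}
\end{thm}

In \cite[Theorem 1.1]{LWYZ} the limit in (ii) is asserted without the proviso. In that form the assertion is false.

\begin{prp}\label{example}
For every $n\geq1$ there is a convex $\psi:\R^n\to\R$ with $0<\int_{\R^n}e^{-\psi}dx<\infty$ and $as(e^{-\psi})=0$, such that $J_\psi(\delta)=\infty$ for every $\delta>0$.
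\end{prp}

The proviso is plainly necessary for the limit in (ii) to hold. So Theorem \ref{main} gives each of the two identities of \cite{LWYZ} for every function for which it is true.

We keep the general plan of \cite{SW,LSW,LWYZ}: find a pointwise limit, then integrate it. Both steps become short once $\M_\delta(\psi)$ is written as an infimum. The pointwise limit follows by completing a square. To integrate it, we test the infimum with the uniform density on a ball, which gives a bound that is linear in $\psi$. Beyond basic convexity and measure theory, part (i) uses only Alexandrov's theorem. Part (ii) also uses the Brunn--Minkowski inequality.

Section \ref{back} fixes the notation, and Section \ref{ulam} contains the infimum formula. Theorem \ref{main} is proved in Section \ref{proof}, and Proposition \ref{example} in Section \ref{ex}.

\section{Background and notation}\label{back}

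We write $\B^n$ for the closed Euclidean unit ball of $\R^n$, $o$ for the origin, and $t_+=\max\{t,0\}$. The average of a function $\varphi$ over the ball with center $x$ and radius $r$ is denoted by $A_r\varphi(x)$.

Let $\psi:\R^n\to\R$ be convex. Alexandrov's theorem (see \cite[Section 6.4]{EG}) states that for almost every $x$ there is a positive semidefinite matrix $\nabla^2\psi(x)$ with
\begin{equation}\label{alex}
\psi(x+y)=\psi(x)+\langle\nabla\psi(x),y\rangle+\tfrac12\langle\nabla^2\psi(x)y,y\rangle+o(\|y\|^2)\quad\text{as } y\to o.
\end{equation}
If $e^{-\psi}$ is integrable, the convex set $\{\psi\le\psi(o)+1\}$ has finite volume and nonempty interior, so it is bounded. Convexity along rays then gives $a>0$ and $b\in\R$ with
\begin{equation}\label{coer}
\psi(x)\geq a\|x\|+b\quad\text{for all }x\in\R^n.
\end{equation}
The Brunn--Minkowski inequality \cite[Section 7.1]{Sch} states that, for nonempty bounded convex sets $S,L\subset\R^n$ and $0<\lambda<1$,
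\[
\vol_n\big((1-\lambda)S+\lambda L\big)^{1/n}\geq(1-\lambda)\vol_n(S)^{1/n}+\lambda\,\vol_n(L)^{1/n}.
\]

For a closed convex set $C\subseteq\R^{n+1}$ and $\delta>0$, the \emph{Ulam floating set} $\M_\delta(C)$ of \cite{LWYZ} consists of the barycenters $\delta^{-1}\int zg(z)\,dz$ of all functions $g$ with
\begin{equation}\label{adm}
0\le g\le\mathbf 1_C,\qquad\int g(z)\,dz=\delta,\qquad\int\|z\|g(z)\,dz<\infty.
\end{equation}
It is convex, and the construction commutes with rigid motions. The \emph{Ulam floating function} is the convex function whose graph is the lower boundary of $\M_\delta(\epi(\psi))$, that is,
\[
\M_\delta(\psi)(x)=\inf\big\{t:(x,t)\in\M_\delta(\epi(\psi))\big\}.
\]
Throughout the paper, $\eps=\delta^{\frac1{n+2}}$.

\section{Ulam floating functions as an infimum}\label{ulam}

Let $\mathcal P$ be the set of probability densities $p$ on $\R^n$ with finite first moment and $\int yp(y)\,dy=o$. The next lemma is the bathtub principle \cite[Theorem 1.14]{LL}, applied on each vertical line.

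\begin{lem}\label{inf}
Let $\psi:\R^n\to\R$ be convex. For all $x\in\R^n$ and $\delta,r>0$,
\begin{equation}\label{var}
\M_\delta(\psi)(x)=\inf_{p\in\mathcal P}\int_{\R^n}\Big(\psi(x+ry)\,p(y)+\frac{\delta}{2r^n}\,p(y)^2\Big)\,dy.
\end{equation}
\end{lem}

\begin{proof}
Let $g$ satisfy \eqref{adm} for $C=\epi(\psi)$ and have barycenter $(x,t)$. Put $w(\xi)=\int_\R g(\xi,s)\,ds$. Then $p(y)=\delta^{-1}r^nw(x+ry)$ belongs to $\mathcal P$. Since $0\le g\le1$, and $g(\xi,s)=0$ for $s<\psi(\xi)$,
\[
\int_\R s\,g(\xi,s)\,ds\geq\int_{\psi(\xi)}^{\psi(\xi)+w(\xi)}s\,ds=\psi(\xi)w(\xi)+\tfrac12w(\xi)^2.
\]
Integrating in $\xi$ shows that $t$ is at least the integral in \eqref{var}.

Conversely, take $p\in\mathcal P$. As $\psi$ has an affine minorant, the integral in \eqref{var} has a value $t\in(-\infty,\infty]$. If $t<\infty$, define $w$ from $p$ by the same relation. The indicator function of the layer $\{(\xi,s):\psi(\xi)\le s\le\psi(\xi)+w(\xi)\}$ then satisfies \eqref{adm} and has barycenter $(x,t)$.
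\end{proof}

In particular, $\M_\delta(\psi)$ is nondecreasing in $\delta$. Jensen's inequality and the choice $p=\omega_n^{-1}\mathbf 1_{\B^n}$ give
\begin{equation}\label{test}
0\le\M_\delta(\psi)-\psi\le A_r\psi-\psi+\frac{\delta}{2\omega_nr^n}.
\end{equation}
By \eqref{coer} and \eqref{test}, the proviso in Theorem \ref{main}(ii) is met, for instance, whenever $\psi$ has polynomial growth.

Comparing \eqref{var} for $r=\lambda\in(0,1)$ and for $r=1$, and using the convexity of $\psi$ under the integral, we also get
\begin{equation}\label{homo}
\M_{\lambda^{n+1}\delta}(\psi)\big((1-\lambda)x'+\lambda x\big)\le(1-\lambda)\psi(x')+\lambda\,\M_\delta(\psi)(x)
\end{equation}
for all $x,x'\in\R^n$. This will be needed only for part (ii).

\section{Ulam floating functions and affine surface area}\label{proof}

We begin with a form of the familiar fact that the Laplacian of a convex function is a locally finite measure.

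\begin{lem}\label{avg}
There is a constant $\alpha_n$ such that, if $\varphi:3\B^n\to[-H,H]$ is convex and $0<r\le1$, then
\[
\int_{\B^n}(A_r\varphi-\varphi)\,dx\le\alpha_nHr^2.
\]
\end{lem}

\begin{proof}
Fix a smooth $\chi$ with $\mathbf 1_{\B^n}\le\chi\le\mathbf 1_{2\B^n}$. On $2\B^n$ we have $A_r\varphi\geq\varphi$. Hence, by Fubini's theorem,
\[
\int_{\B^n}(A_r\varphi-\varphi)\,dx\le\int_{2\B^n}\chi\,(A_r\varphi-\varphi)\,dx=\int_{3\B^n}\varphi\,(A_r\chi-\chi)\,dx.
\]
By Taylor's formula, $|A_r\chi-\chi|\le\frac12r^2\sup\|\nabla^2\chi\|$.
\end{proof}

The next result is the local version of the theorem. The density $p_0$ in its proof is the Epanechnikov kernel \cite{Ep}. The lower bound comes from the dual formula for average quantiles \cite{RU}; see \cite{MT} for the relation between average quantiles and metronoids.

\begin{prp}\label{local}
Let $\psi:\R^n\to\R$ be convex. As $\delta\to0^+$,
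\[
G_\delta:=\eps^{-2}\big(\M_\delta(\psi)-\psi\big)\ \longrightarrow\ G:=c_{n+1}\big(\det\nabla^2\psi\big)^{\frac1{n+2}}
\]
almost everywhere and in $L^1_{\rm loc}(\R^n)$.
\end{prp}

\begin{proof}
\emph{Convergence almost everywhere.} Fix $x$ satisfying \eqref{alex}. Put $Q=\nabla^2\psi(x)$ and $q(y)=\frac12\langle Qy,y\rangle$. The convex functions
\[
u_\eps(y)=\eps^{-2}\big(\psi(x+\eps y)-\psi(x)-\eps\langle\nabla\psi(x),y\rangle\big)
\]
vanish at $o$ and tend to $q$ uniformly on compact sets. By \eqref{var} with $r=\eps$,
\[
G_\delta(x)=\inf_{p\in\mathcal P}\int\big(u_\eps p+\tfrac12p^2\big)\,dy.
\]

Suppose that $\det Q>0$. Polar coordinates give
\[
\int(h-q)_+\,dy=\frac{\omega_n(2h)^{\frac{n+2}2}}{(n+2)\sqrt{\det Q}}\qquad(h>0).
\]
So $p_0=(h-q)_+$ belongs to $\mathcal P$ for $h=\frac12\big(\frac{n+2}{\omega_n}\big)^{\frac2{n+2}}(\det Q)^{\frac1{n+2}}$. For every $p\geq0$ we have $(u_\eps-h)p+\frac12p^2\geq-\frac12(h-u_\eps)_+^2$. Therefore
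\begin{equation}\label{sand}
h-\frac12\int(h-u_\eps)_+^2\,dy\le G_\delta(x)\le\int\big(u_\eps p_0+\tfrac12p_0^2\big)\,dy.
\end{equation}
Choose a sphere centered at $o$ on which $q>h$. For small $\eps$ we have $u_\eps>h$ on this sphere and hence, by convexity, outside it. Thus both integrands in \eqref{sand} are supported in a fixed ball, where they converge uniformly. Since $qp_0=hp_0-p_0^2$, both sides of \eqref{sand} tend to
\[
h-\frac12\int p_0^2\,dy=h-\int_0^h\!\!\int(t-q)_+\,dy\,dt
=h-\int_0^h\Big(\frac th\Big)^{\frac{n+2}2}dt=\frac{n+2}{n+4}\,h=G(x).
\]

If $\det Q=0$, use the upper bound in \eqref{sand} with the density $p_0$ belonging to $Q+\eta I$, where $\eta>0$. This gives $\limsup G_\delta(x)\le c_{n+1}\det(Q+\eta I)^{\frac1{n+2}}$. Since $G_\delta\geq0$, letting $\eta\to0$ shows that $G_\delta(x)\to0$.

\vskip 1mm
\emph{Convergence in $L^1_{\rm loc}$.} By translation, it suffices to work on $\B^n$. Let $H=\max_{3\B^n}|\psi|$, fix $s>0$, and put $N=(2\omega_ns^n)^{-1}$. By \eqref{test} with $r=s\eps$ and Lemma \ref{avg}, for small $\delta$,
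\[
\int_{\B^n}(G_\delta-N)_+\,dx\le\eps^{-2}\int_{\B^n}(A_{s\eps}\psi-\psi)\,dx\le\alpha_nHs^2.
\]
By Fatou's lemma, the same bound holds for $(G-N)_+$. By bounded convergence, $\min\{G_\delta,N\}\to\min\{G,N\}$ in $L^1(\B^n)$. Hence
\[
\limsup_{\delta\to0^+}\int_{\B^n}|G_\delta-G|\,dx\le2\alpha_nHs^2,
\]
and $s>0$ is arbitrary.
\end{proof}

To handle the unboundedness of the epigraph, we apply Lemma \ref{avg} in other directions as well. The result is a crude version of the B\'ar\'any--Larman estimate for floating bodies \cite{BL}.

\begin{lem}\label{tail}
There is a constant $\beta_n$ such that, if $C\supseteq4\B^{n+1}$ is closed and convex, $R\geq4$ and $\eps^2\le\min\{1,\omega_n\}$, then
\[
\vol_{n+1}\big((C\cap R\B^{n+1})\setminus\M_\delta(C)\big)\le\beta_nR^{n+1}\eps^2.
\]
\end{lem}

\begin{proof}
Let $K=C\cap R\B^{n+1}$ and $\tau=\eps^2/\omega_n\le1$. Since $K\supseteq3\B^n\times[-2,2]$, the convex function $\varphi(y)=\min\{t:(y,t)\in K\}$ maps $3\B^n$ into $[-R,-2]$. For $x\in\B^n$ and $0\le\sigma\le1$, the layer
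\[
\big\{(y,t):\|y-x\|\le\eps,\ \ \sigma\varphi(y)\le t\le\sigma\varphi(y)+\tau\big\}
\]
lies in $K$, has volume $\delta$, and has barycenter $(x,\sigma A_\eps\varphi(x)+\tau/2)$. So $(x,t)\in\M_\delta(C)$ whenever $A_\eps\varphi(x)+\tau/2\le t\le0$. For the half-cylinder $Z=\B^n\times(-\infty,0]$, Lemma \ref{avg} now gives
\[
\vol_{n+1}\big((K\cap Z)\setminus\M_\delta(C)\big)\le\int_{\B^n}\Big(A_\eps\varphi-\varphi+\frac\tau2\Big)dx\le\Big(\alpha_nR+\frac12\Big)\eps^2.
\]
The hypotheses are invariant under rotations, so the same bound holds for every rotated copy of $Z$. The copies whose axes run through a $\frac1R$-net of the unit sphere $\mathbb S^n$ cover $R\B^{n+1}$. There is such a net with $O(R^n)$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Adding a constant to $\psi$ multiplies all the integrals in the theorem by the same factor. We may therefore assume that $\epi(\psi)\supseteq4\B^{n+1}$. By \eqref{coer}, the convex sets $S_t=\{\psi<t\}$ are bounded, and they are empty for $t\le b$.

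\vskip 1mm
(i) Let $V_\delta(t)$ be the volume of the set
\[
\big\{(x,s):\psi(x)\le s<\min\{\M_\delta(\psi)(x),t\}\big\}\subseteq\epi(\psi)\setminus\M_\delta(\epi(\psi)).
\]
By \eqref{coer}, this set lies in a ball centered at $o$ of radius $O(1+|t|)$. So Lemma \ref{tail} gives a constant $\gamma=\gamma(\psi)$ such that, for all small $\delta$ and all $t$,
\begin{equation}\label{dom}
\eps^{-2}V_\delta(t)\le\gamma(1+|t|)^{n+1}.
\end{equation}
For fixed $t$, Proposition \ref{local} gives
\[
\eps^{-2}V_\delta(t)=\int_{S_t}\min\big\{G_\delta,\eps^{-2}(t-\psi)\big\}\,dx\longrightarrow\int_{S_t}G\,dx.
\]
By Fubini's theorem and dominated convergence,
\begin{align*}
\eps^{-2}\int_{\R^n}\big(e^{-\psi}-e^{-\M_\delta(\psi)}\big)\,dx&=\int_b^\infty e^{-t}\,\eps^{-2}V_\delta(t)\,dt\\
&\longrightarrow\int_b^\infty e^{-t}\int_{S_t}G\,dx\,dt=c_{n+1}\,as(f),
\end{align*}
and the limit is finite. This proves (i).

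\vskip 1mm
(ii) Suppose that $J_\psi(\delta_0)<\infty$. Put $W_\delta(t)=\int_{S_t}(\M_\delta(\psi)-\psi)\,dx$. Then
\[
J_\psi(\delta)=\int_b^\infty e^{-t}W_\delta(t)\,dt,\qquad\eps^{-2}W_\delta(t)\longrightarrow\int_{S_t}G\,dx,
\]
the latter by Proposition \ref{local}. It remains to dominate $\eps^{-2}W_\delta$.

Fix $t\geq t_0:=\M_{\delta_0}(\psi)(o)+1$, and write $\delta=\lambda^{n+1}\delta_0$ with $0<\lambda<1$. For $s\geq0$, consider the convex sets
\[
L_\delta(s)=\{x\in S_t:\M_\delta(\psi)(x)\le t+s\}.
\]
We have $o\in L_{\delta_0}(s)$, and \eqref{homo} gives $(1-\lambda)S_t+\lambda L_{\delta_0}(s)\subseteq L_\delta(\lambda s)$. Define $\rho\in[0,1]$ by $\vol_n(L_{\delta_0}(s))=\rho^n\vol_n(S_t)$. The Brunn--Minkowski and Bernoulli inequalities yield
\[
\frac{\vol_n(S_t\setminus L_\delta(\lambda s))}{\vol_n(S_t)}\le1-\big(1-\lambda(1-\rho)\big)^n\le n\lambda(1-\rho^n)
=n\lambda\,\frac{\vol_n(S_t\setminus L_{\delta_0}(s))}{\vol_n(S_t)}.
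\]
Integrating over $s\in(0,\infty)$, we obtain
\[
W_\delta(t)-V_\delta(t)=\int_{S_t}\big(\M_\delta(\psi)-t\big)_+dx\le n\lambda^2\int_{S_t}\big(\M_{\delta_0}(\psi)-t\big)_+dx\le n\lambda^2W_{\delta_0}(t).
\]
Now $\lambda^2=(\delta/\delta_0)^{\frac2{n+1}}\le\delta_0^{-\frac2{n+2}}\eps^2$. Together with \eqref{dom}, this gives, for all small $\delta$ and all $t\geq t_0$,
\[
\eps^{-2}W_\delta(t)\le\gamma(1+|t|)^{n+1}+n\,\delta_0^{-\frac2{n+2}}W_{\delta_0}(t).
\]
The right-hand side is integrable against $e^{-t}dt$ on $[t_0,\infty)$, because $J_\psi(\delta_0)<\infty$. For $b\le t\le t_0$ we use $W_\delta(t)\le W_\delta(t_0)$. Dominated convergence proves (ii).
\end{proof}

\section{An example}\label{ex}

The example has very steep walls, placed where the weight $e^{-\psi}$ is not yet small enough to compensate for them.

\begin{proof}[Proof of Proposition \ref{example}]
Put $v_0=1$ and, recursively for $k\geq1$,
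\[
m_k=\sum_{j=0}^{k-1}(k-j)v_j,\qquad v_k=\exp(ke^{m_k}).
\]
Define
\[
\psi(x)=\sum_{k=0}^\infty v_k\big(\|x\|_\infty-k\big)_+.
\]
The sum is locally finite, so $\psi$ is finite, convex and locally piecewise affine. Thus $as(e^{-\psi})=0$. Since $\psi(x)\geq\|x\|_\infty$, the function $e^{-\psi}$ is integrable. By monotonicity in $\delta$, it suffices to show that $J_\psi(\delta)=\infty$ for $0<\delta\le1$.

Let $k\geq1$, let $x$ lie in the cube $I_k=[k-1,k)^n$, and put $s=\max_i(k-x_i)\in(0,1]$. Then $\psi(x+y)\geq v_k(y_i-s)_+$ for all $y$ and $i$. Suppose that $p\in\mathcal P$ satisfies $\int\psi(x+y)p(y)\,dy\le v_ks$. As $p$ has mean $o$,
\[
\int|y_i|\,p(y)\,dy=2\int(y_i)_+\,p(y)\,dy\le4s\qquad(1\le i\le n).
\]
By Markov's inequality, $p$ has mass at least $\frac12$ on $[-8ns,8ns]^n$. The Cauchy--Schwarz inequality then gives $\int p^2\,dy\geq\frac14(16ns)^{-n}$. Since $\psi\geq0$, formula \eqref{var} with $r=1$ shows that
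\[
\M_\delta(\psi)(x)\geq\min\{v_ks,\ \kappa\delta s^{-n}\},\qquad\text{where }\kappa=\tfrac18(16n)^{-n}.
\]
For $s\geq v_k^{-1/(n+1)}$ the minimum is $\kappa\delta s^{-n}$. For $0<\sigma\le1$, the part of $I_k$ on which $s\le\sigma$ has volume $\sigma^n$. Hence
\[
\int_{I_k}\M_\delta(\psi)\,dx\geq\kappa\delta\int_{v_k^{-1/(n+1)}}^1\frac{n\,ds}{s}=\kappa\delta\,\frac n{n+1}\log v_k\geq\frac{\kappa\delta}2\,ke^{m_k}.
\]
Finally, $\psi\le m_k$ on $I_k$, so
\[
J_\psi(\delta)\geq e^{-m_k}\int_{I_k}\big(\M_\delta(\psi)-\psi\big)\,dx\geq\frac{\kappa\delta}2\,k-m_ke^{-m_k}\geq\frac{\kappa\delta}2\,k-1.
\]
Letting $k\to\infty$ gives $J_\psi(\delta)=\infty$.
\end{proof}

For this $\psi$, the functions $\delta^{-\frac2{n+2}}(\M_\delta(\psi)-\psi)e^{-\psi}$ have no integrable majorant. In \cite{LWYZ} such a majorant is derived from Lemma 4.2 of that paper, so that step fails in the stated generality. Theorem \ref{main}(i) shows that the first identity of \cite{LWYZ} is nevertheless true as stated.

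\end{document}
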